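\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\del}{\partial}

\title[Infinite generation for moduli spaces of 4-manifolds]{A short proof of infinite generation for the homology of moduli spaces of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno proved that $H_k(B\Diff(X);\Z)$ contains a topologically trivial, unstable direct summand $(\Z/2)^\infty$ when $X=E(n)\#kS^2\times S^2$, $n\geq2$, $k\geq1$.
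We give a shorter proof.
The homology classes are detected by a count of Seiberg--Witten solutions over closed manifolds, which needs no virtual neighborhoods.
For a metric on $S^2\times S^2$ whose factors have incommensurable areas, the spin$^c$ structures that are moved by the monodromy carry no solutions, so their contributions do not have to be cancelled.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The aim of this paper is to simplify the proof of an infiniteness phenomenon for diffeomorphism groups in dimension $4$.
Let $E(n)$ be the simply-connected minimal elliptic surface with Euler characteristic $12n$ and no multiple fibers.
Sullivan's finiteness theorem for mapping class groups of simply-connected manifolds of high dimension \cite{Sul77} has no $4$-dimensional analog:

\begin{thm}[Konno \cite{Kon24}; Baraglia \cite{Bar26} for odd $n$]
\label{thm: pi0}
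If $n\geq2$, then $\pi_0(\Diff(E(n)\#S^2\times S^2))$ is not finitely generated.
\end{thm}

As $H_1(B\Diff(X);\Z)$ is the abelianization of $\pi_0(\Diff(X))$, this follows from the case $k=1$ of the next theorem.
We write $(\Z/2)^\infty$ for the direct sum of countably infinitely many copies of $\Z/2$.

\begin{thm}[{\cite[Theorem 1.4]{Kon24}}]
\label{thm: main}
Let $n\geq2$, $k\geq1$ and $X=E(n)\#kS^2\times S^2$.
The kernel of the natural map
\[
i_\ast:H_k(B\Diff(X);\Z)\to H_k(B\Homeo(X);\Z)
\]
has a direct summand isomorphic to $(\Z/2)^\infty$.
\end{thm}

There is a companion result on stabilization.
Let $\mathring X$ be the complement of an open disk in $X$, and let $\Diff_\del(\mathring X)$ consist of the diffeomorphisms supported away from the boundary.
Attaching $(S^3\times[0,1])\#S^2\times S^2$ to $\del\mathring X$ and extending by the identity gives a homomorphism $s:\Diff_\del(\mathring X)\to\Diff_\del(\mathring X\#S^2\times S^2)$.

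\begin{thm}[{\cite[Theorem 1.7]{Kon24}}]
\label{thm: stab}
For $k$ and $X$ as in Theorem~\ref{thm: main}, the kernel of
\[
s_\ast:H_k(B\Diff_\del(\mathring X);\Z)\to H_k(B\Diff_\del(\mathring X\#S^2\times S^2);\Z)
\]
has a direct summand isomorphic to $(\Z/2)^\infty$.
\end{thm}

Our proof also covers the more general manifolds treated in \cite{Kon24}; see Theorem~\ref{thm: general}.

\subsection{Related results}

\begin{rmk}[Earlier proofs]
The homology classes used here are those of \cite{KL22,Kon24}, and their construction goes back to Ruberman \cite{Rub98,Rub99}.
Summing invariants over spin$^c$ structures is an idea of Ruberman \cite{Rub01}.
Dividing the sum by charge conjugation is due to Konno--Lin \cite{KL22}, and sorting its terms by divisibility is due to Konno \cite{Kon24} and Baraglia \cite{Bar26}.
We keep these ideas, and we use the gluing formula of Baraglia--Konno \cite{BK20} in the same form as \cite{Kon24}.
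\end{rmk}

\begin{rmk}[Later work]
Baraglia--Tomlin \cite{BT25} extended Theorem~\ref{thm: pi0} to $n=1$, and Baraglia \cite{Bar26b} found further examples.
The absence of reducibles for non-zero classes of non-negative square, which we use below, defines the \emph{zero chamber} of \cite{BT25}.
For a survey, see \cite{Kon26}.
\end{rmk}

\subsection{Scheme of the proof}

A $4$-manifold $M$ determines a bundle $E_M\to T^k$ with fiber $X=M\#kS^2\times S^2$.
When $2\chi(M)+3\sigma(M)=0$, we define for each $d\geq1$ a homomorphism
\[
\sw_d:H_k(B\Diff^+(X);\Z/2)\to\Z/2.
\]
Its value on $E_M$ is the parity of the number of pairs $\pm c$ of mod $2$ basic classes of $M$ with divisibility $d$.
Varying the smooth structure of $M$ then gives the theorems.
The argument differs from that of \cite{Kon24} in three places.

First, \cite{Kon24} defines its invariants as cellular cocycles on $B\Diff^+(X)$, by adapting the virtual neighborhood construction of \cite[Section 2]{KL22}.
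We count solutions only over closed manifolds, where ordinary transversality suffices, and pass from bordism to homology by a classical theorem of Thom and Conner--Floyd.
Only non-zero classes of square zero occur, so there are no walls to avoid.

Second, the monodromy of $E_M$ moves many of the spin$^c$ structures being counted.
In \cite{Kon24} their contributions are cancelled in orbits, by a modification of \cite[Lemma 3.3, Corollary 3.4]{KL22}.
We choose a metric for which their moduli spaces are empty (Proposition~\ref{pro: empty}).
This is the main new step, and it uses only the Weitzenb\"ock inequality that already gives compactness.

Third, we do not need to know the orbits of $\Diff^+(X)$ on $H^2(X;\Z)$, so Wall's theorems are not used.
The direct summand comes from linear algebra over $\Z/2$.

Apart from the foundations of Seiberg--Witten theory and standard facts of manifold topology, we quote Theorem~\ref{thm: CF} on bordism, the gluing formula (Theorem~\ref{thm: gluing}), and the facts on elliptic surfaces listed in the proof of Lemma~\ref{lem: elliptic}.
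No result of \cite{Kon24} or \cite{KL22} is used.

\subsection{Structure of the paper}

Section~\ref{sec: classes} constructs the homology classes and states the general theorem.
Section~\ref{sec: numbers} defines $\sw_d$, and Section~\ref{sec: computing} evaluates it and finishes the proof.

\section{Homology classes from mapping tori}
\label{sec: classes}

Throughout, $k\geq1$ is fixed and $N=S^2\times S^2$.
Closed $4$-manifolds are smooth, oriented and simply-connected, and identifications between them preserve orientation.
We identify a spin$^c$ structure with its first Chern class $c$, a characteristic element of $H^2(-;\Z)$.
Its formal dimension is $(c^2-2\chi-3\sigma)/4$.
A class has \emph{divisibility} $d\geq1$ if it is $d$ times a primitive class; in particular it is non-zero.

\subsection{Basic classes counted by divisibility}

For $b^+(M)\geq2$ and $d\geq1$, set
\[
\nu_d(M)=\sum_{\{c,-c\}}SW(M,c)\in\Z/2,
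\]
summing over pairs of characteristic classes of divisibility $d$ and formal dimension zero.
There are finitely many basic classes, so $\nu_d(M)=0$ for large $d$.
The following condition is that of \cite[Assumption 2.1]{Kon24}.

\begin{assum}
\label{assum}
The closed $4$-manifold $M$ has $b^+(M)\geq2$, and there are closed $4$-manifolds $M_i$ and positive integers $d_i\to\infty$ such that $M_i$ is homeomorphic to $M$, $M_i\#N$ is diffeomorphic to $M\#N$, and $\nu_{d_i}(M_i)=1$.
\end{assum}

A class contributing to $\nu_{d_i}(M_i)$ has square $2\chi(M)+3\sigma(M)$, so this integer is divisible by $d_i^2$ for every $i$.
Hence Assumption~\ref{assum} forces
\begin{equation}
\label{eq: zero}
2\chi(M)+3\sigma(M)=0.
\end{equation}

\begin{lem}
\label{lem: elliptic}
Assumption~\ref{assum} holds for $M=E(n)$, $n\geq2$.
\end{lem}

\begin{proof}
For odd $q$, let $E(n)_q$ be the result of one logarithmic transformation of multiplicity $q$.
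It has the same intersection form as $E(n)$, so it is homeomorphic to $E(n)$ \cite{Fre82}.
By \cite[Corollary 8]{Gom91}, $E(n)_q\#N$ is diffeomorphic to $2n\CP^2\#10n\overline{\CP}{}^2$ for odd $n$ and to $\frac n2(K3\#N)$ for even $n$, whatever the odd number $q$.
By \cite{FS97}, the basic classes of $E(n)_q$ are multiples of a primitive class $F$ of square zero, and
\[
\sum_j SW(E(n)_q,jF)\,t^j=\pm\frac{(t^q-t^{-q})^{n-1}}{t-t^{-1}}.
\]
The leading term is $\pm t^{(n-1)q-1}$.
Take $M_i=E(n)_{2i+1}$ and $d_i=(n-1)(2i+1)-1$.
\end{proof}

\subsection{Bundles over the torus}
\label{subsec: torus}

We fix a model of $N$ that will serve for both the topology and the analysis.
Take a smooth convex surface of revolution that is flat near one pole.
Let $(N,g_N)$ be the product of two scaled copies of it whose \emph{areas have irrational ratio}.
The scalar curvature of $g_N$ is non-negative.
Near the point $p$ given by the two flat poles there are Euclidean coordinates $z=(x_1,y_1,x_2,y_2)$, and we choose the scales so that these cover the ball $|z|<3$.
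Put $U_r=\{|z|<r\}$ and $\mathring N=N\setminus U_{1/2}$.

Let $\tau$ be the isometry of $N$ that reflects each factor, so that $y_j\mapsto-y_j$.
It acts on $H^2(N;\Z)$ as $-1$.
On $U_3$ it equals $R_\pi$, where $R_\phi$ is the rotation by $\phi$ in the $(y_1,y_2)$-plane.
Choose a smooth function $\theta:N\to[0,\pi]$ that is radial on $U_3$, is $0$ near $\overline{U_{1/2}}$, and is $\pi$ near $N\setminus U_1$.
Define $f\in\Diff_\del(\mathring N)$ by
\[
f(z)=R_{\theta(z)}z\ \text{ on }U_1,\qquad f=\tau\ \text{ outside }U_1.
\]

Given $M$, choose disjoint parametrized disks $D_0,\dots,D_k$ inside a coordinate ball of $M$.
Replacing $D_1,\dots,D_k$ by copies of $\mathring N$ gives $X=M\#kN$, and removing the interior of $D_0$ gives $\mathring X$.
The $k$ copies $f_1,\dots,f_k$ of $f$ have disjoint supports, so they define a multiple mapping torus $E_M\to T^k$ with fiber $X$.
It is trivialized near $D_0$, and its classifying map gives a class
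\[
e(M)\in H_k(B\Diff_\del(\mathring X);\Z).
\]

Recall the disk theorem: a diffeomorphism between connected oriented $4$-manifolds can be modified to match given finite families of disjoint oriented parametrized disks \cite{Pal60}.
The same holds for homeomorphisms, by the annulus theorem \cite{Qui82}.
So if $M'\#kN$ is diffeomorphic to $X$, we may regard $e(M')$ as an element of the same group as $e(M)$.
The choice of identification is irrelevant, since inner automorphisms of a group act trivially on the homology of its classifying space.

\begin{lem}
\label{lem: classes}
Suppose that $M'$ is homeomorphic to $M$ and $M'\#N$ is diffeomorphic to $M\#N$.
Then $\alpha=e(M')-e(M)$ satisfies $2\alpha=0$ and $s_\ast\alpha=0$, and it maps to zero in $H_k(B\Homeo^+(X);\Z)$.
\end{lem}

\begin{proof}
A homeomorphism $M\to M'$ matching the disks induces a topological bundle isomorphism $E_M\cong E_{M'}$, which gives the last claim.
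Next, $s_\ast e(M)$ is the class $e(M\#N)$, and likewise for $M'$.
A diffeomorphism $M\#N\to M'\#N$ matching the disks therefore gives $s_\ast\alpha=0$.

Let $G=\Diff_\del(\mathring N)$.
The classes $e(M)$ and $e(M')$ are images of the cross product $[f]\times\dots\times[f]\in H_k((BG)^k;\Z)$, where $[f]\in H_1(BG;\Z)=\pi_0(G)_{\mathrm{ab}}$.
It remains to show that $f^2$ is trivial in $\pi_0(G)$, which is a well-known consequence of the circle action on $N$.
The map $f^2$ is $z\mapsto R_{2\theta(z)}z$ on $U_1$ and the identity elsewhere.
Let $Q_\phi:N\to N$ rotate the first factor about its axis; on $U_3$ it rotates the $(x_1,y_1)$-plane.
Conjugation by a path in $SO(4)$ isotopes $f^2$ to $z\mapsto Q_{2\theta(z)}z$.
Since $\theta$ is $Q$-invariant, the maps $z\mapsto Q_{2t\theta(z)}z$, $t\in[0,1]$, form a path in $G$ from the identity to this diffeomorphism.
\end{proof}

We can now state the general result, which corresponds to \cite[Theorem 2.7]{Kon24}.
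As in the proof given there, one passes to a subsequence.

\begin{thm}
\label{thm: general}
Let $M$ satisfy Assumption~\ref{assum}, and put $X=M\#kN$ and $\alpha_i=e(M_i)-e(M)$.
There is an infinite set $I$ of indices with the following properties.
\begin{itemize}
\item[(i)] The images of the $\alpha_i$, $i\in I$, form a basis of a direct summand $(\Z/2)^\infty$ of the kernel of $H_k(B\Diff^+(X);\Z)\to H_k(B\Homeo^+(X);\Z)$.
\item[(ii)] The $\alpha_i$, $i\in I$, form a basis of a direct summand $(\Z/2)^\infty$ of $\ker s_\ast$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: stab}]
Combine Theorem~\ref{thm: general} with Lemma~\ref{lem: elliptic}.
The superscripts $+$ can be dropped because $\sigma(X)=-8n\neq0$.
\end{proof}

\section{Characteristic numbers from Seiberg--Witten theory}
\label{sec: numbers}

In this section $X$ is a closed $4$-manifold with $2\chi(X)+3\sigma(X)=4k$, as is the case for $M\#kN$ under \eqref{eq: zero}.
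Characteristic classes of square zero then have formal dimension $-k$.

\subsection{The curvature estimate}

Given a metric and an imaginary self-dual $2$-form $\mu$, the Seiberg--Witten equations are
\[
D_A\Phi=0,\qquad F_A^+=q(\Phi)+\mu.
\]
Here $A$ is a connection on the determinant line, and $q(\Phi)$ acts on spinors as the trace-free part of $\Phi\Phi^\ast$, so that $|q(\Phi)|\leq|\Phi|^2$.
Let $\kappa$ be the scalar curvature and $\kappa_-=\max(-\kappa,0)$.
We write $\|\cdot\|_r$ for the $L^r$-norm.
The next lemma is a form of Witten's estimate \cite{Wit94}.

\begin{lem}
\label{lem: estimate}
Let $(A,\Phi)$ be a solution for a class $c$ with $c^2=0$.
For every smooth real function $\beta$,
\begin{equation}
\label{eq: local}
\int\beta^2|\Phi|^4\leq\int\bigl(4|d\beta|^2+\beta^2(\kappa_-+3|\mu|)\bigr)|\Phi|^2.
\end{equation}
Moreover, each of $\|\Phi\|_4^2$, $\|F_A^+\|_2$, $\|F_A^-\|_2$ is at most $\|\kappa_-\|_2+4\|\mu\|_2$.
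\end{lem}

\begin{proof}
Since $D_A(\beta\Phi)=d\beta\cdot\Phi$, the Weitzenb\"ock formula gives
\[
\int|d\beta|^2|\Phi|^2=\int|\nabla_A(\beta\Phi)|^2+\frac14\int\beta^2\bigl(\kappa|\Phi|^2+|\Phi|^4+2\langle\mu\cdot\Phi,\Phi\rangle\bigr).
\]
Together with $|\mu\cdot\Phi|\leq\sqrt2\,|\mu||\Phi|$, this proves \eqref{eq: local}.
Taking $\beta=1$ and applying Cauchy--Schwarz, we get $\|\Phi\|_4^2\leq\|\kappa_-\|_2+3\|\mu\|_2$.
The curvature equation now bounds $F_A^+$, and $\|F_A^-\|_2=\|F_A^+\|_2$ because $c^2=0$.
\end{proof}

\subsection{The count}

Fix $d\geq1$.
Let $E\to B$ be a smooth oriented $X$-bundle over a compact manifold, possibly with boundary, and let $g$ be a fiberwise metric.
Consider the covering space
\[
\widetilde B=\{(b,c)\mid b\in B,\ c\in H^2(E_b;\Z)\text{ characteristic},\ c^2=0,\ c\text{ has divisibility }d\}
\]
of $B$.
The involution $(b,c)\mapsto(b,-c)$ is free.
Identify $c$ with its harmonic representative $c^++c^-$.
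As $c\neq0$ and $\|c^+\|_2=\|c^-\|_2$, we have $c^+\neq0$.

A \emph{perturbation} is a smooth family $\mu(b,c)\in i\Omega^+(E_b)$ over $\widetilde B$ such that
\[
\mu(b,-c)=-\mu(b,c),\qquad\|\mu(b,c)\|_2<\min\{1,\,2\pi\|c^+\|_2\}.
\]
For example, $\mu=0$ is a perturbation.
Let $\widetilde\calM$ be the moduli space of the family of equations parametrized by $\widetilde B$: over $(b,c)$ it consists of the gauge equivalence classes of solutions on $E_b$ for $c$ and $\mu(b,c)$.
(This does not require a spin$^c$ structure on the vertical tangent bundle; see \cite[Section 2]{BK20}, where sign-twisted perturbations also appear.)
Charge conjugation takes solutions for $(c,\mu)$ to solutions for $(-c,-\mu)$, so it is a free involution of $\widetilde\calM$.
Denote the quotient by $\calM(E)$.

There are no reducible solutions, since $F_A^+=\mu$ implies $\|\mu\|_2\geq2\pi\|c^+\|_2$.
By Lemma~\ref{lem: estimate}, solutions occur only where $\|c\|_2$ is below a constant depending on $g$ alone.
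This is a compact subset of $\widetilde B$, so the usual compactness theorem shows that $\calM(E)$ is compact.

Call $(g,\mu)$ \emph{regular} if $\widetilde\calM$ is cut out transversally, over both $B$ and $\del B$.
Then $\calM(E)$ is a compact manifold of dimension $\dim B-k$ with boundary $\calM(E|_{\del B})$.
The standard Sard--Smale argument \cite{Mor96,LL01} makes any $\mu$ regular by a small variation supported near the compact set above.
The sign condition is no obstacle: the involution of $\widetilde B$ is free, so any variation supported near one point extends to a variation satisfying it.
Likewise, regular data on $\del B$ extend to regular data on $B$.
To see this, extend them as a product on a collar, cut $\mu$ off inside the collar, and vary it away from $\del B$.

\subsection{From bordism to homology}

Let $\mathfrak N_\ast$ denote unoriented bordism.

\begin{thm}[Thom \cite{Tho54}, Conner--Floyd {\cite[\S17]{CF64}}]
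\label{thm: CF}
For a CW complex $Y$, the map $\mathfrak N_k(Y)\to H_k(Y;\Z/2)$, $[\varphi:B\to Y]\mapsto\varphi_\ast[B]$, is surjective.
Its kernel is generated by composites $B'\times B''\to B'\to Y$, where $B'$ and $B''$ are closed manifolds and $\dim B'<k$.
\end{thm}

A map from a compact manifold to $B\Diff^+(X)$ classifies a smooth bundle, unique up to smooth isomorphism \cite{MW09}.

\begin{pro}
\label{pro: sw}
There is a homomorphism $\sw_d:H_k(B\Diff^+(X);\Z/2)\to\Z/2$ such that
\[
\sw_d(\varphi_\ast[B])=\#\calM(E)\bmod 2
\]
for every bundle $E$ over a closed $k$-manifold $B$, with classifying map $\varphi$, and every regular $(g,\mu)$.
\end{pro}

\begin{proof}
If $E$ extends over a compact manifold bounded by $B$, then $\calM(E)$ bounds a compact $1$-manifold and has even cardinality.
Hence the count is independent of $(g,\mu)$ and defines a homomorphism on $\mathfrak N_k(B\Diff^+(X))$.
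Suppose that $E$ is pulled back from a closed manifold $B'$ with $\dim B'<k$.
Regular data over $B'$ have no solutions, for dimension reasons.
Their pull-back has no solutions either, so it is regular and gives the count zero.
Now apply Theorem~\ref{thm: CF}.
\end{proof}

\section{Evaluating the count}
\label{sec: computing}

Let $M$ satisfy \eqref{eq: zero} and $b^+(M)\geq2$, and let $X=M\#kN$.

\subsection{Removing the classes moved by the monodromy}

We have $H^2(X;\Z)=H^2(M;\Z)\oplus H^2(N;\Z)^{\oplus k}$, and $f_j$ acts as $-1$ on the $j$-th copy of $H^2(N;\Z)$ and trivially on the other summands.

\begin{pro}
\label{pro: empty}
There is a fiberwise metric on $E_M$ with the following property.
If the equations with $\mu=0$ have a solution on some fiber for a class $c$ with $c^2=0$, then $c\in H^2(M;\Z)$.
\end{pro}

The idea is to shrink $M$ to a point, as in the usual connected sum arguments (see \cite{DK90}, also for the logarithmic cut-off used below).
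The curvature then becomes anti-self-dual on $N$, whereas $g_N$ has no non-zero integral anti-self-dual class.

\begin{proof}
Decompose $X$ into $k$ \emph{caps}, the copies of $N\setminus U_1$, and the remaining compact piece $Y$.
Near the caps the monodromy acts by isometries of $g_N$, so there is a fiberwise metric $g$ on $E_M$ that equals $g_N$ near them.
For $0<\delta<1$, choose a radial diffeomorphism $\psi_\delta:N\setminus U_1\to N\setminus U_\delta$ that is $z\mapsto\delta z$ near $|z|=1$ and the identity outside $U_2$.
It commutes with $\tau$.
Set
\[
g_\delta=\delta^2g\ \text{ on }Y,\qquad g_\delta=\psi_\delta^\ast g_N\ \text{ on each cap}.
\]
These agree along $|z|=1$, where $g_N$ is Euclidean, and define a smooth fiberwise metric.
The scalar curvature of $g_\delta$ is non-negative on the caps, and $\int_Y\kappa_-^2$ is invariant under scaling in dimension $4$.
Thus $\|\kappa_-\|_2\leq K$ on all fibers, with $K$ independent of $\delta$.

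We claim that $g_\delta$ works for small $\delta$.
Otherwise there are $\delta_m\to0$ and solutions $(A_m,\Phi_m)$ on fibers of $(E_M,g_{\delta_m})$ whose classes have square zero and restrict on some cap to non-zero classes $u_m\in H^2(N;\Z)$.
Identify that cap isometrically with $N\setminus U_{\delta_m}$.
By Lemma~\ref{lem: estimate}, $\|\Phi_m\|_4^2$ and $\|F_{A_m}^\pm\|_2$ are at most $K$.

First we show that $F_{A_m}^+\to0$ in $L^2(N\setminus U_r)$ for every $0<r<1$.
Let $\beta:N\to[0,1]$ be smooth, equal to $1$ outside $U_r$ and to $0$ near $p$.
For large $m$ it is supported in the interior of the cap, where $\kappa_-=0$.
So \eqref{eq: local} and H\"older's inequality give
\[
\int_{N\setminus U_r}|F_{A_m}^+|^2\leq\int\beta^2|\Phi_m|^4\leq4K\|d\beta\|_4^2.
\]
The right-hand side can be made arbitrarily small.
Indeed, if $\beta$ is a fixed cut-off function of $L^{-1}\log(|z|/r)$, then $\|d\beta\|_4^4=O(L^{-3})$ as $L\to\infty$.

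Next, let $\eta$ be a closed $2$-form on $N$ vanishing near $p$.
For large $m$ we have $u_m\cdot[\eta]=\frac{i}{2\pi}\int F_{A_m}\wedge\eta$.
Splitting into self-dual and anti-self-dual parts, we obtain
\begin{equation}
\label{eq: pairing}
\limsup_{m\to\infty}\,\bigl|u_m\cdot[\eta]\bigr|\leq K\|\eta^-\|_2.
\end{equation}
Every class in $H^2(N;\R)$ is represented by such a form.
Hence the $u_m$ are bounded, and after passing to a subsequence they all equal one class $u\neq0$.

Finally, let $\omega$ be the sum of the area forms of the two factors, which is self-dual.
On $U_3$ it equals $d\lambda$, where $\lambda=x_1dy_1+x_2dy_2$.
Take a cut-off function $\gamma$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put
\[
\eta=\omega-d\bigl(\gamma(|z|/\varepsilon)\lambda\bigr).
\]
This form is cohomologous to $\omega$ and vanishes near $p$.
Its anti-self-dual part is supported in $\overline{U_\varepsilon}$ and is bounded independently of $\varepsilon$.
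Letting $\varepsilon\to0$ in \eqref{eq: pairing} gives $u\cdot[\omega]=0$.
This is a non-trivial integral relation between the areas of the two factors, contrary to our choice of $g_N$.
\end{proof}

\subsection{The gluing formula}

For a bundle $E'$ of closed oriented $4$-manifolds, let $H^+(E')$ be a maximal positive-definite subbundle of the fiberwise second real cohomology.
We need the following special case of the formula of Baraglia--Konno.

\begin{thm}[{\cite[Theorem 1.1]{BK20}}]
\label{thm: gluing}
Let $B$ be a closed $k$-manifold, and let $E'\to B$ be a smooth oriented bundle with fiber $kN$ containing a trivialized bundle of $4$-disks.
Let $b^+(M)\geq2$, and let $E$ be the fiberwise connected sum of $B\times M$ and $E'$ along these disks.
Let $c\in H^2(M;\Z)\subset H^2(M\#kN;\Z)$ be characteristic and of formal dimension zero on $M$.
For any fiberwise metric and any family of perturbing forms for which the moduli space of $(E,c)$ is transverse and contains no reducibles, the number of its points is
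\[
SW(M,c)\,\langle w_k(H^+(E')),[B]\rangle\quad\bmod2.
\]
\end{thm}

We apply $\sw_d$ to integral classes of $B\Diff^+(X)$ by reducing them mod $2$.
For classes of $B\Diff_\del(\mathring X)$, we first extend diffeomorphisms by the identity.

\begin{pro}
\label{pro: value}
For all $d\geq1$, we have $\sw_d(e(M))=\nu_d(M)$.
\end{pro}

\begin{proof}
Use the metric of Proposition~\ref{pro: empty}.
The points $(b,c)\in\widetilde B$ with $c\in H^2(M;\Z)$ form a union of components $T^k\times\{c\}$.
By \eqref{eq: zero}, these are indexed by the classes in the definition of $\nu_d(M)$.
Choose a regular perturbation, and replace it by zero on all other components.
It stays regular, because there are now no solutions over those components.
Thus $\#\calM(E_M)$ is the sum, over the pairs $\{c,-c\}$ defining $\nu_d(M)$, of the counts for $(E_M,c)$.

The bundle $E_M$ is the fiberwise connected sum of $T^k\times M$ and $E'=E_{S^4}$.
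We have $H^+(E')=L_1\oplus\dots\oplus L_k$, where $L_j$ is the M\"obius bundle pulled back from the $j$-th circle.
Hence $\langle w_k(H^+(E')),[T^k]\rangle=1$, and by Theorem~\ref{thm: gluing} the count for $(E_M,c)$ is $SW(M,c)$ mod $2$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Let $H$ be either $H_k(B\Diff_\del(\mathring X);\Z)$ or $H_k(B\Diff^+(X);\Z)$, and let $a_i\in H$ be $\alpha_i$ or its image.
Consider
\[
\sw=(\sw_d)_{d\geq1}:H\to V=\prod_{d\geq1}\Z/2.
\]
By Proposition~\ref{pro: value}, $\sw(a_i)$ is the vector $v_i=(\nu_d(M_i)-\nu_d(M))_d$.
Each $v_i$ has finite support, and its $d_i$-th entry is $1$ for large $i$.
Since $d_i\to\infty$, there is an infinite set $I$ such that the $v_i$, $i\in I$, are linearly independent.
Let $V_0$ be their span, and let $H_0\subset H$ be generated by the $a_i$, $i\in I$.

As $2a_i=0$ by Lemma~\ref{lem: classes}, the map $\sw$ restricts to an isomorphism $H_0\to V_0\cong(\Z/2)^\infty$.
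Composing $\sw$ with a linear projection $V\to V_0$ and with the inverse of this isomorphism gives a retraction $H\to H_0$.
So $H_0$ is a direct summand of every subgroup of $H$ that contains it.
By Lemma~\ref{lem: classes}, the kernels in (i) and (ii) are such subgroups.
\end{proof}

\section{Addenda}

\subsection{Classes preserved up to sign}

If $M$ is spin and $d$ is even, the count includes classes with no component in $H^2(M;\Z)$, such as $d$ times the Poincar\'e dual of a factor of $N$.
The diffeomorphism $f_1\cdots f_k$ sends each of them to its negative, so one cannot select a class from every pair $\pm c$ in a monodromy-invariant way.
Proposition~\ref{pro: empty} makes no such selection, and it covers these classes together with the rest.

\subsection{The condition on $b^+$}

Section~\ref{sec: numbers} and the proof of Proposition~\ref{pro: empty} use no lower bound on $b^+$.
The hypothesis $b^+(M)\geq2$ enters only through the definition of $SW(M,c)$ and Theorem~\ref{thm: gluing}.
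An extension to $E(1)$ would need a gluing formula in the zero chamber, as in \cite{BT25} for $k=1$; we do not pursue it here.

\end{document}
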